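\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{clly}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\fil}{\operatorname{Fill}}
\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\sh}{\operatorname{Sh}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Periodic points in invariant continua for maps with folds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous self map of the plane and $K$ a continuum with $f(K)\subset K$. We prove that the filled set of $K$ contains a point of period one or two whenever $f$ is finite-to-one, real analytic or piecewise linear. Nothing is assumed about $K$, and $f$ may preserve the orientation at some points and reverse it at others. Thus, for these maps, the periodic point version of the plane fixed point problem has a positive answer. For a map of the open annulus of degree $|d|>1$ in one of the same classes, it follows that any invariant essential continuum forces exponentially many Nielsen classes of periodic points in its filled set.
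\end{abstract}
\maketitle

\section{Introduction.}

The subject of this paper is the existence of periodic points inside invariant continua of the plane and of the annulus. Maps are continuous, and a continuum $K$ is {\em invariant} if $f(K)\subset K$. Its {\em filled set} $\fil(K)$ is obtained by adding to $K$ the relatively compact components of its complement.

A map of the open annulus of degree $d$, $|d|>1$, is {\em complete} if $f^n$ has $|d^n-1|$ Nielsen classes of fixed points for every $n$. Iglesias, Portela, Rovella and Xavier \cite{iprx} proved that an invariant essential continuum $K$ forces completeness, with every class represented in $\fil(K)$, in two cases: when $K$ is locally connected, and when $f$ is surjective, $f^{-1}(K)=K$ and $d>1$. They had treated covering maps before (see the survey \cite{xavier}). For a general $K$ one passes to the universal covering and meets the {\em plane fixed point problem}, open since the 1930s: does every self map of a nonseparating plane continuum have a fixed point?

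The answer is yes if the continuum is arcwise connected \cite{hag} or contains no indecomposable continuum \cite{bell67,ilia,siek}. For an arbitrary continuum, the published results require the map to have a definite orientation. Cartwright and Littlewood \cite{cl} treated orientation preserving homeomorphisms of the plane, Bell \cite{bell78} all homeomorphisms, and Akis \cite{akis} smooth maps with nonnegative Jacobian and isolated singularities. Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite{bfmot} considered {\em oriented} maps, that is, compositions of monotone maps and branched coverings. They found a fixed point in the positively oriented case, and a point of period at most two in general. Degree $-2$ was studied further in \cite{bo}.

A map with a fold, such as $(x,y)\mapsto(x^2,y)$, is not oriented. As far as we know, even the existence of a periodic point of some period was open for real polynomial maps of the plane. Outside the plane it can fail: Minc \cite{minc} constructed a tree-like continuum with a homeomorphism having no periodic points. Our main result removes all hypotheses on orientation.

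\begin{thm}\label{t1}
Let $f$ be a map of the plane and $K$ an invariant continuum. Then $\fil(K)$ contains a point of period one or two, provided that one of the following holds.
\begin{enumerate}
\item $f$ is finite-to-one.
\item $f$ is real analytic.
\item $f$ is piecewise linear.
\item $f$ is $C^\infty$ and its Jacobian has no zero of infinite order.
\end{enumerate}
\end{thm}

Condition (4) holds for the generic $C^\infty$ map. The four cases are deduced from one statement about arbitrary continuous maps.

\begin{thm}\label{t2}
Let $f$ be a map of the plane and $K$ an invariant continuum. If $f^2$ has no fixed point in $\fil(K)$, then $K$ contains an indecomposable continuum $Y=f(Y)$ with the following property. For every neighborhood $N$ of $\fil(Y)$, the points having infinitely many $f^2$-preimages in $N$ are dense in $Y$.
\end{thm}

The proof starts from Bell's theory, as developed in \cite{bfmot}: a minimal continuum without fixed points has a unique dense {\em outchannel}, of variation $-1$. Where fibers are finite, we show that $f$ sends crosscuts of this channel to crosscuts, up to homotopy, so that $f^2$ has variation $+1$ there. This forces a certain integer, attached to the access arcs of $Y$, to be unbounded. We then bound the same integer by travelling along a composant of $Y$ that is disjoint from its image under $f^2$. Baire category and composants were used in this setting by Blokh and Oversteegen \cite{bo}, for branched coverings.

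For the annulus $A=\C/\Z$, with covering projection $\Pi:\C\to A$, we obtain the following. Neither local connectivity nor complete invariance is needed, and $d$ may have either sign.

\begin{thm}\label{t3}
Let $f:A\to A$ have degree $d$, $|d|>1$, and satisfy one of the conditions (1)--(4). Let $K$ be an invariant essential continuum. Then every lift of every iterate of $f$ has a point of period one or two in $\Pi^{-1}(\fil(K))$. In particular, at least $|d^n-1|$ Nielsen classes of fixed points of $f^{2n}$ meet $\fil(K)$, and
$$
\limsup_{n\to\infty}\frac1n\ln\#\fix(f^n)\geq\frac12\ln|d|.
$$
\end{thm}

These results do not solve the plane fixed point problem. We do not know whether period two can be improved to period one in Theorem \ref{t1}, which would give completeness in Theorem \ref{t3}. Nor do we know whether Theorem \ref{t1} holds for every continuous map.

Section \ref{angles} introduces the integers that replace the fixed point index, and Section \ref{channel} constructs the outchannel. Theorems \ref{t2}, \ref{t1} and \ref{t3} are proved in Sections \ref{main}, \ref{classes} and \ref{annulus}. The last section gives two applications.

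\section{Angles and crosscuts.}\label{angles}

Until the end of Section \ref{main}, $f$ is a map of the plane, $g=f^2$, and $K$ is an invariant continuum such that $g$ has no fixed point in $\fil(K)$. By Zorn's lemma, $K$ contains an invariant continuum $Y$ that is minimal under inclusion. Then $f(Y)=Y$. We use the following result (\cite{bell67}, see also \cite{ilia,siek,bfmot}).

\medskip
\noindent
{\bf Bell's Theorem.} {\em If a map of the plane has an invariant continuum $X$ and no fixed point in $\fil(X)$, then $X$ contains an indecomposable continuum that is mapped onto itself.}
\medskip

So $Y$ is indecomposable. The {\em composant} of a point of $Y$ is the union of the proper subcontinua containing it. The composants partition $Y$, and each one is dense and meager in $Y$. Moreover, $Y\setminus Q$ is connected for every proper subcontinuum $Q$ (see \cite[\S48]{kur}).

Put $T=\fil(Y)$ and $U=\C\setminus T$. Let $D$ be a closed topological disc containing $T$ in its interior, in which $g$ has no fixed point. It can be taken inside any given neighborhood of $T$.

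Angles are measured in turns, so arguments are determined up to an integer. For $k=1,2$ fix a continuous argument $\theta_k(z)$ of $f^k(z)-z$ on $D$. If a path $\gamma$ avoids $z$, then $\Delta(\gamma,z)$ denotes the increment along $\gamma$ of the argument of $\gamma(t)-z$, or equivalently of $z-\gamma(t)$. For a closed path this is the winding number.

An {\em access arc} is an arc lying in $U$ except for one extreme point, its {\em end}, which belongs to $Y$. Access arcs that agree near their end are identified. A {\em crosscut} is an arc $c$ lying in $U$ except for two distinct ends in $Y$. The set $U\setminus c$ has two components, and the bounded one is the {\em shadow} $\sh(c)$. An end of a crosscut also stands for the access arc it determines.

A {\em branch} at $q\in U$ is a continuous argument $\psi_q(z)$ of $z-q$, defined for $z\in T$. Branches exist because $q$ can be joined to infinity in $U$, and any two differ by an integer constant. A branch is continued along a path $\gamma$ in $U$ by adding $\Delta(\gamma,z)$. Thus a counterclockwise loop around $T$ adds $1$. Continuation along an access arc with end $a$ gives a continuous argument $\psi_a$ of $z-a$ on $T\setminus\{a\}$.

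The {\em levels} of an access arc $\alpha$ with end $a$, for a given branch, are the integers
$$
m_k(\alpha)=\psi_a(f^k(a))-\theta_k(a),\qquad k=1,2.
$$
Their difference
$$
\kappa(\alpha)=m_2(\alpha)-m_1(\alpha)
$$
does not depend on the branch.

For a path $\gamma$ from $x\in Y$ to $y\in Y$, and $q\in U\setminus\gamma$, define the integer
$$
w(\gamma,q)=\Delta(\gamma,q)-\psi_q(y)+\psi_q(x).
$$
It has the following elementary properties.
\begin{enumerate}
\item[(W1)] It is locally constant in $q$ and vanishes near infinity. It vanishes identically if $\gamma\subset T$.
\item[(W2)] If $\gamma$ lies in a given round disc not containing $q$, then it depends only on $x$ and $y$, and vanishes if $x=y$.
\item[(W3)] For a crosscut $c$ it equals $\pm1$ on $\sh(c)$ and $0$ on the other component of $U\setminus c$. We call $c$ {\em positively oriented} when the sign is $+$.
\end{enumerate}

Let $c\subset D$ be a crosscut with $f^k(c)\cap c=\emptyset$. Its {\em variation} under $f^k$ is $v_k(c)=w(f^k\circ c,q)$, where $c$ is positively oriented and $q\in c\cap U$. This is Bell's notion (see \cite{bfmot}).

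\begin{lemma}\label{square}
Let $\gamma\subset D$ be a path from $x$ to $y$ that is disjoint from $f^k(\gamma)$.
\begin{enumerate}
\item $\theta_k(y)-\theta_k(x)=\Delta(\gamma,f^k(x))+\Delta(f^k\circ\gamma,y)$.
\item If $\gamma$ is a positively oriented crosscut, and a branch is continued along it, then $m_k(y)-m_k(x)=-v_k(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f^k(\gamma(s))-\gamma(t)$ has a continuous argument on the square of parameters $(s,t)$. Its increment along the diagonal is $\theta_k(y)-\theta_k(x)$. Moving first $t$ and then $s$ gives (1). For (2), move $t$ until $\gamma(t)$ is an interior point $q$, then move $s$ to its final value, and then $t$. This gives
$$
\theta_k(y)-\theta_k(x)=(\psi_q-\psi_x)(f^k(x))+\Delta(f^k\circ\gamma,q)+(\psi_y-\psi_q)(f^k(y)),
$$
which is the assertion.
\end{proof}

\section{The outchannel.}\label{channel}

The first three items of the next proposition are a form of the unique outchannel theorem of \cite{bfmot}, and the argument for the last two is a form of the lollipop lemma of that memoir. We give a complete proof, since it is needed for both $f$ and $g$, and again in the annulus.

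\begin{prop}\label{ray}
There is a properly embedded line $R$ in $U$, running from infinity towards $Y$, with the following properties.
\begin{enumerate}
\item Every $q\in R$ close enough to $Y$ lies on a crosscut $c_q$ with $v_1(c_q)\neq0$. The diameter of $c_q$ tends to $0$ as $q$ approaches $Y$.
\item $R$ accumulates on every point of $Y$, and misses every access arc near its end.
\item Call a crosscut a {\em gate} if its shadow contains a tail of $R$. If a branch is continued along a positively oriented crosscut from $x$ to $y$, then $m_1(y)-m_1(x)$ is $1$ for a gate and $0$ otherwise.
\item For every access arc $\alpha$ there are points $q\in R$ arbitrarily close to its end such that $|\kappa(b)-\kappa(\alpha)|\leq1$ for both ends $b$ of $c_q$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a locally finite rectilinear triangulation of $U$ in which the diameter of each triangle is at most one tenth of its distance to $Y$. For each vertex $v$ choose a nearest point $a_v\in Y$. The segment $[v,a_v]$ is an access arc.

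On the universal covering of $U$ choose branches depending continuously on the point. Assign to each lifted vertex the level $m_1$ of its segment, and extend linearly to a function $\phi$. The generator of the deck group adds $1$ to $\phi$, so $\phi$ induces a map $U\to\R/\Z$ of degree one. The preimage of $1/2$ is a properly embedded $1$-manifold, with intersection number $\pm1$ with an essential circle. Hence one of its components joins the two ends of the open annulus $U$. This is $R$.

\medskip
(1) A lift of $R$ lies in $\{\phi=j+1/2\}$ for some integer $j$. So each $q\in R$ lies in a triangle with vertices $v,v'$ whose levels are at most $j$ and at least $j+1$, respectively. Consider the largest open round discs in $U$ centered at $v$ and $v'$. Their union is simply connected and contains the triangle and the two segments. It is small when $q$ is near $Y$. In that case $a_v\neq a_{v'}$, for otherwise the two levels would differ by the winding number of a small loop around the distant point $f(a_v)$.

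Let $c_q$ be a crosscut through $q$, inside this union, that agrees with the two segments near its ends. By Lemma \ref{square}, $v_1(c_q)\neq0$.

\medskip
(2) By (W1), every path in $U$ from infinity to $q$ meets $f(c_q)$. In particular $R$ does. So if $R$ accumulates on $z\in Y$, it accumulates on $f(z)$. Its limit set is then an invariant subcontinuum of $Y$, and equals $Y$ by minimality.

Now extend an access arc with end $a$ to a path from infinity. If $q\in R$ is near $a$, then $f(c_q)$ is near $f(a)$ and misses this path. Hence $q$ does not lie on it.

\medskip
(3) and (4). The domain $\Omega=U\setminus R$ is simply connected. Choose branches continuously on $\Omega$. At $q\in R$ they have two one-sided limits, $\psi_q^-$ and $\psi^+_q=\psi_q^-+1$. We may assume that $\psi^-$ corresponds to the lift of $R$ used in (1). By (2), every access arc $\alpha$ lies in $\Omega$ near its end $a$, and so has well defined levels.

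Fix $o\in R$. Let $\alpha^-$ and $\alpha^+$ be arcs from $o$ to $a$, with interiors in $\Omega$, that leave $o$ on the corresponding sides of $R$ and agree with $\alpha$ near $a$. Let $B$ be a small closed round disc centered at $a$, and $q$ the first point of $R$ in $B$. Follow $\alpha^\pm$ until it first meets $B$, go along a chord to $q$, and return to $o$ along $R$. This is a simple closed curve, so its winding numbers have modulus at most $1$. For $z\in Y$ near $f^k(a)$ we obtain
$$
|\psi_a(z)-\psi_q^\pm(z)|\leq1+o(1)
$$
for both signs, where $o(1)$ tends to zero with the radius of $B$. Therefore
$$
\psi_q^-(z)-o(1)\leq\psi_a(z)\leq\psi_q^-(z)+1+o(1).
$$

Take $z=f^k(b)$, where $b$ is an end of $c_q$. Let $\tilde m_k(b)$ be the level obtained by continuing $\psi_q^-$ along $c_q$. Since $b$ and $q$ tend to $a$, and levels are integers,
\begin{equation}\label{lolli}
m_k(\alpha)-1\leq\tilde m_k(b)\leq m_k(\alpha),\qquad k=1,2.
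\end{equation}
This proves (4).

One end of $c_q$ has $\tilde m_1\leq j$ and the other has $\tilde m_1\geq j+1$. So \eqref{lolli} gives $m_1(\alpha)=j+1$: with the branches of $\Omega$, all access arcs have the same level $m_1$. Continuation along a crosscut $c$ adds to the branch of $\Omega$ the algebraic number of crossings of $c$ with $R$. This number is the increment of $w(c,\cdot)$ along $R$, from infinity to the tail. Now (3) follows from (W3).
\end{proof}

By (3) and Lemma \ref{square}, whenever $v_1(c)$ is defined it equals $-1$ if $c$ is a gate and $0$ otherwise. In particular each $c_q$ is a gate. By (2), $Y=\partial U$, so $Y$ has empty interior and the ends of access arcs are dense in $Y$.

\begin{lemma}\label{sep}
Let $c$ be a crosscut with both ends in a proper subcontinuum $Q$ of $Y$. Let $H$ be the component of $U\setminus c$ that does not contain a tail of $R$. Then $Y\cap\overline H\subset Q$.
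\end{lemma}

\begin{proof}
The unbounded component $U_Q$ of $\C\setminus Q$ contains $U$, and hence $Y\setminus Q$. Using arguments of $z-q$ on $Q$, the definition of $w(c,q)$ extends to a locally constant function of $q\in U_Q\setminus c$. It is constant on the connected set $Y\setminus Q$. Since $R$ accumulates on this set, the constant is the value on the tail of $R$. The value on $H$ is different, so $\overline H$ misses $Y\setminus Q$.
\end{proof}

\section{Proof of Theorem \ref{t2}.}\label{main}

\noindent
{\bf Theorem \ref{t2}.} {\em If $f^2$ has no fixed point in $\fil(K)$, then $K$ contains an indecomposable continuum $Y=f(Y)$ such that, for every neighborhood $N$ of $\fil(Y)$, the points having infinitely many $f^2$-preimages in $N$ are dense in $Y$.}
\medskip

Assume that the conclusion fails for the minimal continuum $Y$. Then $D$ can be chosen so that, for some open set $V$ meeting $Y$, every point of $V\cap Y$ has finitely many $g$-preimages in $D$. We will show that $\kappa$ is both unbounded and bounded on the access arcs ending in a certain small disc.

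\subsection{Images of crosscuts.}

The image of a crosscut may meet $Y$ at interior points. The next lemma says that, in a suitable region, these intersections can be removed.

\begin{lemma}\label{clean}
Let $h$ be $f$ or $g$. Let $V_0$ be an open set meeting $Y$ such that every point of $V_0\cap Y$ has finitely many $h$-preimages in $D$. Then there are an open set $V_1\subset V_0$ meeting $Y$ and an open neighborhood $N\subset D$ of $Y$ with the following property. If $c\subset N$ is a crosscut with ends $x,y$, and $h(c)$ lies in an open round disc $E\subset V_1$, then $h(x)$ and $h(y)$ are joined by a path in $E$ that meets $Y$ only at its ends.
\end{lemma}

\begin{proof}
For each point of $V_0\cap Y$, the preimages in $D\setminus Y$ are at a positive distance from $Y$. By Baire's theorem there are $V_1$, $N$ and a dense subset $G$ of $V_1\cap Y$ such that $h(N\setminus Y)\cap G=\emptyset$.

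\medskip
\noindent
{\bf Claim.} Let $O\subset N\setminus Y$ and $E_0\subset V_1$ be open round discs with $h(\overline O)\subset E_0$. Let $q,q'\in O$ have images $p,p'$ outside $Y$. Then $p$ and $p'$ are joined by a path in $E_0\setminus Y$.
\medskip

Let $Z$ be the union of $Y$ with the complement of $E_0$ in the sphere. Each $z_0\in Z$ has finitely many preimages in $O$, none equal to $q$ or $q'$. So there is a path $\gamma$ in $O$ from $q$ to $q'$ whose image avoids $z_0$. Near $z_0$, the function $z\mapsto\Delta(h\circ\gamma,z)$ is a continuous argument of $(p'-z)/(p-z)$.

As $O$ is simply connected, the value at a point $z\notin h(O)$ does not depend on $\gamma$. Such points are dense in $Z$, because they include $G$ and the complement of $E_0$. Hence the local functions agree on their overlaps in $Z$, and $(p'-z)/(p-z)$ has a continuous argument on $Z$. By Eilenberg's separation criterion \cite[\S62]{kur}, $Z$ does not separate $p$ from $p'$. This proves the Claim.

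The points of such a disc $O$ with image outside $Y$ are dense in $O$. Indeed, $Y$ has dimension one, and a finite-to-one map of a closed disc cannot lower the dimension \cite[Chapter VI]{hw}.

Now cover the interior of $c$ by a chain of small discs $O_i\subset N\setminus Y$, $i\in\Z$, shrinking to $x$ and $y$ as $i\to\pm\infty$. Choose them so that $h(\overline{O_i})$ lies in a round disc $E_i\subset E$, with diameters tending to zero. Pick $q_i\in O_i\cap O_{i+1}$ with $h(q_i)\notin Y$. By the Claim, $h(q_{i-1})$ and $h(q_i)$ are joined in $E_i\setminus Y$. The concatenation of these paths is the required one.
\end{proof}

\begin{lemma}\label{degree}
After shrinking $V$, there is a constant $M$ such that $|\Delta(g\circ\Gamma,z)|\leq M$ for every simple closed curve $\Gamma\subset D$ and every $z\in(V\cap Y)\setminus g(\Gamma)$.
\end{lemma}

\begin{proof}
Up to sign, $\Delta(g\circ\Gamma,z)$ is the sum of the local degrees of $g$ at the preimages of $z$ enclosed by $\Gamma$. So the supremum of its modulus over all $\Gamma$ is finite for each $z\in V\cap Y$. This supremum is lower semicontinuous in $z$. By Baire's theorem it is bounded on a nonempty open subset of $V\cap Y$.
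\end{proof}

We now fix the notation for the rest of the proof. Shrink $V$ so that Lemma \ref{degree} holds, and again so that it is the set $V_1$ of Lemma \ref{clean} for $g$. Every point of $f^{-1}(V)\cap Y$ has finitely many $f$-preimages in $D$. So Lemma \ref{clean} also applies to $f$, and gives an open set $V'\subset f^{-1}(V)$.

As $f(Y)=Y$, there is $z_0\in Y$ with $f(z_0)\in V'$. The points $z_0,f(z_0),g(z_0)$ are distinct. Take open round discs $W,E',E''$ around them, with disjoint closures contained in $D$, such that
$$
f(W)\subset E'\subset V',\qquad f(E')\subset E''\subset V,
$$
and such that $W$ lies in the two neighborhoods given by Lemma \ref{clean}. Take them so small that there is an access arc $\alpha$ whose end $a$ belongs to $V\setminus(\overline W\cup\overline{E''})$.

\begin{lemma}\label{sign}
Let $c\subset W$ be a positively oriented gate from $x$ to $y$. Then there are positively oriented gates $c'\subset E'$ from $f(y)$ to $f(x)$, and $c''\subset E''$ from $g(x)$ to $g(y)$, with
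$$
\sh(c)\subset\sh(c')\subset\sh(c'').
$$
Moreover, $v_2(c)=1$. The gate $c'$ can be taken in any open round subdisc of $E'$ containing $f(c)$.
\end{lemma}

\begin{proof}
Lemma \ref{clean} gives a path $\gamma$ in $E'$, or in the prescribed subdisc, from $f(x)$ to $f(y)$, that meets $Y$ only at its ends. By (W2), $w(\gamma,q)=v_1(c)=-1$ for $q\in c\cap U$. By (W1) and (W2), the interior of $\gamma$ lies in $U$ and $f(x)\neq f(y)$. So $\gamma$ contains a crosscut $c'$ with the same ends. By (W2) and (W3), $c'$ is positively oriented from $f(y)$ to $f(x)$, and its shadow contains $c\cap U$. Hence $\sh(c)\subset\sh(c')$ and $c'$ is a gate.

It follows that $v_1(c')=-1$. The path $f\circ c'$ lies in $E''$ and goes from $g(y)$ to $g(x)$. Lemma \ref{clean}, applied to $g$ and $c$, gives a path in $E''$ with the same ends and no other point in $Y$. Repeating the previous argument, we find a crosscut $c''$, positively oriented from $g(x)$ to $g(y)$, with $\sh(c')\subset\sh(c'')$. Finally, $v_2(c)=w(c'',q)=1$ by (W2) and (W3).
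\end{proof}

\begin{clly}\label{unbounded}
The function $\kappa$ is unbounded on the access arcs with end in $W$.
\end{clly}

\begin{proof}
Let $\alpha'$ be such an arc. Take $q$ as in Proposition \ref{ray}(4), so close to the end of $\alpha'$ that $c_q\subset W$. Then $v_1(c_q)=-1$ and $v_2(c_q)=1$. By Lemma \ref{square}, the values of $\kappa$ at the two ends of $c_q$ differ by $2$. Both are within $1$ of $\kappa(\alpha')$, so one of them equals $\kappa(\alpha')+1$. This end lies in $W$, and the argument can be repeated.
\end{proof}

\subsection{A composant disjoint from its image.}

\begin{lemma}\label{free}
There is a composant $L$ of $Y$ such that $g(L)\cap L=\emptyset$ and $a\notin g(L)$.
\end{lemma}

\begin{proof}
For an open disc $B$ meeting $Y$, let $P_B$ be the set of $z\in Y$ such that $z$ and $g(z)$ lie in the same component of $Y\setminus B$. It is closed, since a Hausdorff limit of continua is a continuum. We claim that $P_B\cap W$ is nowhere dense in $Y$.

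Suppose instead that $P_B\supset W_0\cap Y\neq\emptyset$ for an open set $W_0\subset W$. Let $c\subset W_0$ be a gate, and let $x,y,c',c''$ be as in Lemma \ref{sign}. On the circle of prime ends of $U$, the ends of the three gates appear in the cyclic order
$$
g(x),\quad f(y),\quad x,\quad y,\quad f(x),\quad g(y).
$$

Take a crosscut in the closure of the region between $c$ and $c''$ that agrees with $c''$ near $g(x)$ and with $c$ near $x$. It separates $\sh(c)$, which contains a tail of $R$, from the end of $c'$ at $f(y)$. Its ends lie in one component of $Y\setminus B$, because $x\in P_B$. By Lemma \ref{sep}, $f(y)$ lies in this same component, together with $x$. By Proposition \ref{ray}, $c$ can be taken arbitrarily close to any $z\in W_0\cap Y$. Passing to the limit, $z$ and $f(z)$ lie in the same component of $Y\setminus B$ for every such $z$.

This applies in particular to $z=x$. Take a crosscut in the closure of the region between $c$ and $c'$ that agrees with $c$ near $x$ and with $c'$ near $f(x)$. It separates $\sh(c)$ from the unbounded component of $U\setminus c'$. By Lemma \ref{sep}, the closure of that unbounded component misses $B\cap Y$.

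This is impossible for a suitable $c$. Fix $z\in W_0\cap Y$, and a path in $U$ that comes from infinity and lands at a point of $B\cap Y$ other than $f(z)$. If $c$ is close enough to $z$, then $c'$ can be taken close to $f(z)$, and so misses this path. The claim is proved.

Let $B$ run over the discs of a countable base that meet $Y$. By Baire's theorem, a residual set of points $z\in W\cap Y$ belongs to no $P_B$. For these points $g(z)$ is not in the composant of $z$. Composants are meager and $a$ has finitely many $g$-preimages in $Y$. So we may choose such a $z$ whose composant $L$ contains no preimage of $a$.

Any point of $L$ lies, together with $z$, in a subcontinuum of $L$. The image of this continuum omits $a$, so it is a proper subcontinuum containing $g(z)$. Thus $g(L)$ is contained in the composant of $g(z)$, which is disjoint from $L$.
\end{proof}

\subsection{A bound for the levels.}

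\begin{lemma}\label{bounded}
For every access arc $\alpha'$ with end $a'\in W$,
$$
|\kappa(\alpha')-\kappa(\alpha)|\leq2M+2.
$$
\end{lemma}

\begin{proof}
By the choice of $a$, we have $a'\neq a$ and $g(a')\neq a$. Let $\lambda$ be a crosscut in the interior of $D$, from $a$ to $a'$, that agrees with $\alpha$ and $\alpha'$ near its ends and avoids the finite set $g^{-1}(a)\cap D$. Continue a branch along $\lambda$. By Proposition \ref{ray}(3), $|m_1(\alpha')-m_1(\alpha)|\leq1$. It remains to prove that $|m_2(\alpha')-m_2(\alpha)|\leq2M+1$.

Let $B\subset V$ and $B'$ be small closed round discs centered at $a$ and $a'$. Below, $o(1)$ tends to zero with their radii. The composant $L$ of Lemma \ref{free} is dense, so it contains a continuum meeting both discs. By the cut wire theorem, it contains a continuum $C$ that misses their interiors and has points $u\in\partial B$ and $u'\in\partial B'$. Then $g(C)$ is a compact subset of $Y\setminus(C\cup\{a\})$.

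Take an arc $\gamma$ from $u'$ to $u$ that meets $B\cup B'$ only at its ends. Take it so close to $C$ that the following hold:
\begin{itemize}
\item $\gamma$ lies in $D$ and misses $\lambda\setminus(B\cup B')$;
\item $g(\gamma)$ misses $\gamma$;
\item $g(\gamma)$ lies in a neighborhood of $g(C)$ to which $\psi_a$ extends as a continuous argument of $z-a$.
\end{itemize}
Let $\lambda_0$ be the part of $\lambda$ between its last point in $B$ and the first subsequent point in $B'$. Together with $\gamma$ and one chord in each disc, it forms a simple closed curve $\Gamma\subset D$.

By the definition of the levels, $m_2(\alpha')-m_2(\alpha)$ is the sum of the three terms
$$
\psi_{a'}(g(a'))-\psi_a(g(a')),\qquad \theta_2(a)-\theta_2(a'),\qquad\psi_a(g(a'))-\psi_a(g(a)).
$$
The first equals $\Delta(\lambda,g(a'))=\Delta(\lambda_0,g(u'))+o(1)$. By Lemma \ref{square}(1), the second is
$$
\theta_2(u)-\theta_2(u')+o(1)=\Delta(\gamma,g(u'))+\Delta(g\circ\gamma,u)+o(1).
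$$
The third is
$$
\psi_a(g(u'))-\psi_a(g(u))+o(1)=-\Delta(g\circ\gamma,a)+o(1).
$$

The two chords are short and stay away from $g(u')$. Also, $g(\lambda\cup B\cup B')$ stays at a distance from $a$ that is bounded below, while $u$ tends to $a$. So the part of $\Gamma$ outside $\gamma$ contributes only $o(1)$ to $\Delta(g\circ\Gamma,u)-\Delta(g\circ\Gamma,a)$. Adding the three terms,
$$
m_2(\alpha')-m_2(\alpha)=\Delta(\Gamma,g(u'))+\Delta(g\circ\Gamma,u)-\Delta(g\circ\Gamma,a)+o(1).
$$
The first winding number has modulus at most $1$, because $\Gamma$ is simple. The other two have modulus at most $M$ by Lemma \ref{degree}, because $u$ and $a$ belong to $V\cap Y$.
\end{proof}

Lemma \ref{bounded} contradicts Corollary \ref{unbounded}, and Theorem \ref{t2} is proved.

\section{Proof of Theorem \ref{t1}.}\label{classes}

Call a point {\em critical} for a map if the map is injective on no neighborhood of it. The critical points form a closed set, and their images are the {\em critical values}.

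\begin{clly}\label{crit}
If $f^2$ has no fixed point in $\fil(K)$, then $K$ contains an indecomposable continuum all of whose points are critical values of $f^2$.
\end{clly}

\begin{proof}
Apply Theorem \ref{t2} with a compact neighborhood $N$. A point with infinitely many preimages in $N$ is the image of a critical point in $N$. The set of these images is compact, so it contains $Y$.
\end{proof}

We prove Theorem \ref{t1} for any finite composition $f$ of maps satisfying one and the same of the conditions (1)--(4). This form is used in the next section.

In case (1), $f^2$ is finite-to-one and Theorem \ref{t2} applies directly.

An indecomposable continuum contains uncountably many disjoint nondegenerate continua, one in each composant. So its length, meaning its one-dimensional Hausdorff measure, is not $\sigma$-finite. By Corollary \ref{crit}, in the other cases it suffices to show that the critical values of $f^2$ have $\sigma$-finite length. The maps involved are locally Lipschitz, so it is enough to check this for each factor.

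For a piecewise linear map, the critical values lie in countably many segments.

If a smooth function has a zero of finite order at a point, then one of its partial derivatives, possibly of order zero, vanishes there with nonzero gradient. So if all its zeros have finite order, they lie on countably many smooth curves. Applied to the Jacobian, this settles case (4), and also case (2) when the Jacobian is not identically zero.

Finally, consider a nonconstant analytic map with zero Jacobian. The points of rank zero lie on countably many smooth curves, for the same reason. By the constant rank theorem, the image of the remaining points also lies on countably many smooth curves. This finishes the proof.

\section{Maps of the annulus.}\label{annulus}

Theorem \ref{t3} is reduced to Theorem \ref{t1} by the next proposition, which holds for every continuous map. Write $K'=\Pi^{-1}(K)$ and $T'=\Pi^{-1}(\fil(K))$.

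\begin{prop}\label{lift}
Let $F$ be a lift of a map of $A$ of degree $e$, $|e|>1$, that has an invariant essential continuum $K$. Then either $F$ has a fixed point in $T'$, or $K'$ contains a compact $F$-invariant continuum.
\end{prop}

\begin{proof}
Assume that $F$ has no fixed point in $T'$. As $F(z+1)=F(z)+e$, on the lift of any compact annulus $F$ is uniformly continuous and
\begin{equation}\label{expand}
F(z)-z=(e-1)\re z+O(1).
\end{equation}
The set $\fil(K)$ is a nested intersection of closed annuli. So one of them lifts to a strip $S$, with $T'$ in its interior, on which $|F(z)-z|$ is bounded below. Let $\theta$ be a continuous argument of $F(z)-z$ on $S$.

The complement of $T'$ consists of two simply connected domains, $\Omega_N$ above and $\Omega_S$ below. For $q$ high above $S$, let $\psi_q(z)$ be the argument of $z-q$ in $(-1/2,0)$, and continue it to all $q\in\Omega_N$, for $z\in K'$. In $\Omega_S$ do the same, starting with the argument in $(0,1/2)$. Define the level $m=\psi_a(F(a))-\theta(a)$ of an access arc, and the function $w$, as in Section \ref{angles}.

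Lemma \ref{square}(2) holds with the same proof. It shows that if the two ends of a small crosscut $c$ in $\Omega_N$ have different levels, then $F(c)$ meets every path in $\Omega_N$ from far above to $c$. The same is true in $\Omega_S$, for paths from far below.

Let $\alpha_N$ and $\alpha_S$ be lifts of simple access arcs that come from the two ends of $A$ and are initially vertical. Consider their translates by an integer $k$ of large modulus. By \eqref{expand}, the ends of $\alpha_N+k$ and $\alpha_S+k$ are moved far to the right for one sign of $k$, and far to the left for the other. The values of $\theta$ at these two ends are nearly equal. In the first case both values $\psi_a(F(a))$ are near $0$. In the second they are near $-1/2$ and $1/2$, respectively.

Thus $m(\alpha_N+k)-m(\alpha_S+k)$ is $0$ for one sign of $k$ and $-1$ for the other. Hence on one side, say the upper one,
$$
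m(\alpha_N-k)\neq m(\alpha_N+k).
$$
Join these two arcs by a high horizontal segment to form a crosscut $\lambda$.

Triangulate $\Omega_N$ and define a piecewise linear function $\phi$ from the levels of the vertices, as in Proposition \ref{ray}. By continuity, near the end of an access arc $\phi$ equals the level of that arc. So some component of a set $\{\phi=j+1/2\}$ has nonzero intersection number with $\lambda$. This component has a tail $R$ below $\lambda$.

The region below $\lambda$ has bounded height and lies in finitely many fundamental domains. Since $R$ is proper in $\Omega_N$, the distance from $R$ to $K'$ tends to zero. As in Proposition \ref{ray}(1), the points $q$ of a tail of $R$ lie on crosscuts $c_q$, with diameters tending to zero, whose ends have different levels. Therefore, for $q$ far enough along $R$, the set $F(c_q)$ meets the part of $R$ that precedes $q$.

It follows that $R$ is bounded. Otherwise let $q$ be its first point with $|\re q|=r$, for $r$ large. By \eqref{expand}, $F(c_q)$ lies in $\{|\re z|>r\}$, a contradiction. So the limit set of $R$ is a compact continuum in $K'$. It is invariant, as in Proposition \ref{ray}(2).
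\end{proof}

\noindent
{\bf Theorem \ref{t3}.} {\em Let $f:A\to A$ have degree $d$, $|d|>1$, satisfy one of the conditions (1)--(4), and have an invariant essential continuum $K$. Then every lift of every iterate of $f$ has a point of period one or two in $T'$, and at least $|d^n-1|$ Nielsen classes of fixed points of $f^{2n}$ meet $\fil(K)$.}

\begin{proof}
A lift of $f$ satisfies the same one of the conditions (1)--(4) as $f$. In case (1) this uses that $d\neq0$. So a lift $F$ of $f^n$ is a composition of the kind treated in Section \ref{classes}.

Suppose that $F$ has no fixed point in $T'$. Then Proposition \ref{lift} gives a compact invariant continuum $X\subset K'$, and $\fil(X)$ contains a fixed point of $F^2$. The two components of $\C\setminus T'$ are unbounded and miss $X$, so $\fil(X)\subset T'$. This proves the first assertion.

Put $e=d^n$. The lifts of $f^n$ are the maps $F+j$, $j\in\Z$, and $(F+j)^2=F^2+j(e+1)$. Fixed points of $F^2+i$ and $F^2+i'$ project to the same Nielsen class of $f^{2n}$ only if $e^2-1$ divides $i-i'$. So the values $j=1,\dots,|e-1|$ give different classes.
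\end{proof}

\section{Applications.}

For smooth maps with arbitrarily degenerate singularities, the conclusion of Theorem \ref{t1} can fail only on very thin continua.

\begin{prop}
Let $f$ be a $C^r$ map of the plane, $1\leq r\leq\infty$, and $K$ an invariant continuum. If $\fil(K)$ contains no point of period one or two, then $K$ contains an indecomposable invariant continuum of zero area and Hausdorff dimension at most $1+1/r$. For $r=\infty$ its dimension is exactly $1$.
\end{prop}

\begin{proof}
The continuum $Y$ of Corollary \ref{crit} lies in the image under $f^2$ of the set where the derivative of $f^2$ has rank at most one. For finite $r$, this image has zero Hausdorff measure of dimension $1+1/r$ by \cite[3.4.3]{fed}. The case $r=\infty$ follows by letting $r$ tend to infinity.
\end{proof}

The second application concerns invariant sets that need not be connected.

\begin{prop}
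Let $f$ satisfy one of the conditions (1)--(4), and let $X$ be a nonempty compact set with $f(X)\subset X$. Assume that $X$ has $n<\infty$ components and does not separate the plane. Then $X$ contains a periodic point of period at most $2n$. In particular, if $f$ is minimal on $X$, then $X$ is a periodic orbit.
\end{prop}

\begin{proof}
Some component $K$ of $X$ is invariant under $f^k$ for some $k\leq n$. It does not separate the plane, so $\fil(K)=K$. By Section \ref{classes}, applied to $f^k$, it contains a fixed point of $f^{2k}$.
\end{proof}

\end{document}
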